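\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\arabic*),itemsep=1pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Trb}{\mathsf{Trb}}
\newcommand{\FibCat}{\mathsf{FibCat}}
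\newcommand{\RelLex}{\mathsf{RelLex}}
\newcommand{\Lex}{\mathsf{Lex}_\infty}
\newcommand{\Comp}{\mathsf{CompCat}_{\mathsf{Id},\Sigma}}

\title{A Short Proof of the Internal Language Theorem\\
for Finitely Complete $(\infty,1)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kapulkin and Szumi{\l}o that
tribes, fibration categories, and categorical models of type theory with
dependent sums and intensional identity types all present the homotopy theory
of finitely complete $(\infty,1)$-categories.
On any small full subcategory, we construct a strictly functorial inverse and
compare it with the identity by a single span.
Szumi{\l}o's theorem on fibration categories is reproved along the way.
\end{abstract}

\section{Introduction}

Intensional type theory is expected to serve as a language for higher
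categories. The conjectures of Kapulkin and Lumsdaine \cite{KL} express this
expectation as a series of equivalences between homotopy theories.
The most basic one concerns dependent sums and identity types.
With comprehension categories as the notion of model, it was established by
Kapulkin and Szumi{\l}o \cite[Thm.~9.10]{KS}.
The purpose of this paper is to give a short proof of their result
(Theorem~\ref{main} below).

\begin{theorem*}
Localization at the homotopy equivalences is a Dwyer--Kan equivalence from
the category of categorical models of Martin-L\"of Type Theory with dependent
sums and intensional identity types to the category of finitely complete
quasicategories.
\end{theorem*}

The proof in \cite{KS} starts from Szumi{\l}o's equivalence between fibration
categories and finitely complete quasicategories \cite{Sz}, and then compares
fibration categories with Joyal's tribes.
It replaces both by semisimplicially enriched versions, makes the categories of
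these into fibration categories, and verifies the approximation properties by
analyzing hammock localizations.
Cherradi \cite{Ch} has recovered Szumi{\l}o's theorem by approximating flat
$\infty$-functors by spans of exact functors, and has extended that method to
tribes.
Nguyen and Uemura \cite{NU} proved the version for contextual categories, which
we do not treat, by developing $\infty$-type theories.

We show that each of the functors
\[
  \Comp \longrightarrow \Trb \longrightarrow \FibCat \longrightarrow \RelLex
  \longrightarrow \Lex
\]
is a Dwyer--Kan equivalence, where $\RelLex$ consists of the relative
categories with finitely complete localization.
The outer two are changes of presentation.
The inner two are inverted by one construction, which rests on two observations.

First, the injectively fibrant, homotopy representable presheaves on a relative
category $\C$ form a tribe, but this tribe is not functorial in $\C$.
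Functoriality is restored if a presheaf is also given on the target of every
functor out of $\C$ in some fixed small diagram.
The transition functors then just forget data, and they preserve all the
structure of a tribe.
Call the resulting tribe $\R$.

Second, $\C$ is related to $\R$ by the span $\C \leftarrow \G \to \R$, where an
object of $\G$ is an object of $\C$ with a fibrant replacement of the presheaf
it represents.
Fibrations and limits in $\G$ are componentwise.
If $\C$ is a fibration category, then so is $\G$.
If $\C$ is a tribe, then so is the part of $\G$ where the replacement map is a
monomorphism.

The argument needs no enriched tribes, frames, Reedy diagrams or calculus of
fractions, and no fibration category structure on any category of categories.
It uses no result of \cite{KS} or \cite{Sz}.
Its inputs are the standard homotopy theory of presheaves and three general
theorems recalled in Section~\ref{background}.

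Several of the ingredients are due to others.
Tribes of homotopy representable presheaves, and their comparison with a given
tribe by gluing, come from \cite{KS}; see also \cite{Sh} for gluing.
The model structure we use appears in the same role in \cite{Ch}, following
\cite{Ci10}.
The first observation is a form of the ``big site'' device used to make
pullback of vector bundles strictly functorial, as in \cite{FS}.
The closest precedent is Maruyama's work on elementary $\infty$-toposes
\cite[\S3.1]{Ma}, which uses an $\infty$-categorical version of the embedding
in Section~\ref{presheaves} and also reconstructs models over small full
subcategories.
There, prescribed models are recovered by strictifying type-theoretic
operations relative to a sieve.
The contribution of the present paper is the span through $\G$, which makes the
comparison elementary and settles both inner functors at once.

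\subsection*{Outline}

Section~\ref{background} fixes definitions and states the results we cite.
Section~\ref{presheaves} embeds a diagram of relative categories in a diagram
of presheaf categories, and Section~\ref{span} extracts the span from it.
In Section~\ref{equivalence} we deduce that the two inner functors are
equivalences.
Section~\ref{language} passes to comprehension categories and concludes.

\section{Fibration categories, tribes and localizations}
\label{background}

Smallness refers to a fixed Grothendieck universe, and large categories are
localized in a larger one.
By an $\infty$-category we mean a quasicategory.

A \emph{relative category} $\C$ is a category with a wide subcategory of
\emph{weak equivalences}, and a functor preserving these is \emph{homotopical}.
We write $\gamma \colon \C \to L\C$ for the $\infty$-categorical localization.
As a model for $L$ we take the hammock localization, followed by
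$\mathrm{Ex}^\infty$ on mapping spaces and the coherent nerve
\cite[\S1.2]{Hin}.
This is a strict functor that preserves directed unions.
A homotopical functor $F$ is a \emph{DK-equivalence} if $LF$ is an equivalence.
It is a \emph{homotopy equivalence} if it has a homotopical inverse up to
zig-zags of natural weak equivalences, in which case it is a DK-equivalence.

\begin{definition}
Consider a category with a wide subcategory of \emph{fibrations} such that:
\begin{enumerate}[label=(C\arabic*)]
\item there is a terminal object $1$, and every $x \to 1$ is a fibration;
\item every pullback of a fibration exists and is a fibration.
\end{enumerate}
It is a \emph{fibration category} \cite{Br} if it is also a relative category
and:
\begin{enumerate}[label=(F\arabic*)]
\item weak equivalences have the 2-out-of-6 property;
\item the fibrations that are weak equivalences are stable under pullback;
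\item each morphism is a weak equivalence followed by a fibration.
\end{enumerate}
Call a morphism \emph{anodyne} if it has the left lifting property against all
fibrations. A category satisfying (C1) and (C2) is a \emph{tribe} \cite{Jo} if:
\begin{enumerate}[label=(T\arabic*)]
\item each morphism is an anodyne morphism followed by a fibration;
\item a pullback of an anodyne morphism along a fibration is anodyne.
\end{enumerate}
An \emph{exact functor} of fibration categories preserves fibrations, terminal
objects, pullbacks along fibrations and weak equivalences.
A \emph{homomorphism} of tribes preserves the first three and anodyne
morphisms.
\end{definition}

An anodyne morphism $x \to y$ has a retraction, obtained by lifting against
$x \to 1$.
A \emph{path object} in a tribe is a factorization $y \to Py \to y \times y$ of
the diagonal as in (T1).
Morphisms $f, g \colon x \to y$ are \emph{homotopic} if $(f,g)$ lifts to $Py$.

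\begin{theorem}[{Joyal \cite[\S3, Thm.~3.5.6]{Jo}}]\label{joyal}
In a tribe, homotopy is a congruence that does not depend on the path objects,
and anodyne morphisms are homotopy equivalences.
A tribe is a fibration category whose weak equivalences are the homotopy
equivalences, and its homotopy category is its quotient by homotopy.
\end{theorem}

Here (F1) holds because homotopy equivalences are the morphisms invertible in
the quotient.
Homomorphisms preserve path objects and are therefore exact.

\begin{theorem}[{Cisinski \cite[Prop.~7.5.6, Thm.~7.6.10]{Ci19}}]
\label{cisinski}
\leavevmode
\begin{enumerate}
\item If $\C$ is a fibration category, then $L\C$ is finitely complete and
$\gamma$ preserves the terminal object and pullbacks along fibrations.
If a functor from $\C$ to a finitely complete $\infty$-category preserves these
limits and inverts weak equivalences, then the induced functor on $L\C$ is left
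exact, that is, preserves finite limits.
\item A left exact functor of finitely complete $\infty$-categories is an
equivalence if it induces an equivalence of homotopy categories.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Barwick--Kan \cite{BK}, with \cite[Thm.~2.2.5.1]{HTT}}]
\label{bk}
The functor $L$ is a homotopy equivalence from small relative categories, with
DK-equivalences, to small quasicategories, with categorical equivalences.
\end{theorem}

Let $\Trb$, $\FibCat$ and $\Lex$ be the categories of small tribes, fibration
categories and finitely complete quasicategories, with homomorphisms, exact
functors and left exact functors, respectively.
Their weak equivalences are the morphisms inducing equivalences of homotopy
categories.
By Theorem~\ref{cisinski}, these are the DK-equivalences in the first two cases
and the categorical equivalences in the third.
Let $\RelLex$ be the preimage of $\Lex$ under $L$, with DK-equivalences as weak
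equivalences.
The first two theorems give forgetful functors $\Trb \to \FibCat \to \RelLex$.

\begin{corollary}\label{rellex}
The functor $L \colon \RelLex \to \Lex$ is a DK-equivalence.
\end{corollary}

\begin{proof}
Finite completeness and left exactness are invariant under equivalence, so the
homotopy inverse and the zig-zags of Theorem~\ref{bk} restrict to these
subcategories.
\end{proof}

We will recognize tribes by the usual retract argument.

\begin{lemma}\label{recognition}
In a category satisfying (C1) and (C2), let $\mathcal{A}$ be a class of anodyne
morphisms closed under retracts and under pullback along fibrations.
If each morphism is a member of $\mathcal{A}$ followed by a fibration, then the
category is a tribe and $\mathcal{A}$ is the class of all anodyne morphisms.
\end{lemma}

\begin{proof}
Factor an anodyne morphism in this way. Lifting against the second factor
exhibits it as a retract of the first.
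\end{proof}

\section{Presheaves over a diagram of relative categories}
\label{presheaves}

Let $\D$ be a small relative category.
Write $\Psh(\D)$ for the $\infty$-category of presheaves of spaces on its
underlying category, and $\yo$ for the Yoneda embedding.
A presheaf is \emph{local} if it inverts the weak equivalences of $\D$.
We use the following standard facts.

\begin{enumerate}[label=(P\arabic*)]
\item Local presheaves form a reflective subcategory.
The maps inverted by the reflector $\lambda$ are called \emph{local
equivalences}.
They form the smallest strongly saturated class containing $\yo w$ for every
weak equivalence $w$ \cite[Prop.~5.5.4.15]{HTT}.
Hence a colimit-preserving functor $\Psh(\D) \to \Psh(\D')$ preserves local
equivalences once it sends each $\yo w$ to one.
\item Restriction along $\gamma$ identifies presheaves on $L\D$ with local
presheaves on $\D$.
So the Yoneda embedding of $L\D$ gives a fully faithful, limit-preserving
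functor $h \colon L\D \to \Psh(\D)$, and $h\gamma \simeq \lambda\yo$
\cite[Prop.~5.2.6.3]{HTT}.
\item Simplicial presheaves on $\D$ carry the \emph{local model structure},
the left Bousfield localization of the injective one at the maps $\yo w$.
It has functorial factorizations and presents the $\infty$-category of local
presheaves.
Its cofibrations are the monomorphisms and its weak equivalences are the local
equivalences.
Its fibrant objects are the local, injectively fibrant presheaves.
The fibrations between fibrant objects are the injective fibrations; in
particular they are objectwise Kan fibrations.
See \cite[Props.~4.2.4.4, A.2.8.2, A.3.7.3]{HTT} and \cite[Prop.~3.3.16]{Hir}.
\end{enumerate}
We use the same name for a simplicial presheaf and its image in $\Psh(\D)$, and
we regard presheaves of sets as discrete simplicial presheaves.

Throughout this section and the next, fix a small category $I$ and a functor
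\[
  \C \colon I \to \RelLex, \qquad i \mapsto \C_i .
\]
For $f \colon i \to j$ in $I$, we abbreviate $\C_f(x)$ to $fx$.

\begin{definition}
For $i \in I$, let $S_i$ be the following small relative category.
An object is a pair $(f,d)$ with $f \colon i \to j$ in $I$ and $d \in \C_j$.
A morphism $(f',d') \to (f,d)$ is a pair $(g,\alpha)$ with $gf = f'$ and
$\alpha \colon d' \to gd$.
Composition is $(g,\alpha)(g',\alpha') = (g'g,\ g'(\alpha)\,\alpha')$.
The weak equivalences are the pairs $(\id,w)$ with $w$ a weak equivalence.

Let $\M_i$ be the category of simplicial presheaves on $S_i$ with the local
model structure.
Define $E_i \colon \C_i \to \M_i$, and $\M_u \colon \M_i \to \M_{i'}$ for
$u \colon i \to i'$, by
\[
  (E_i x)(f,d) = \C_j(d, fx), \qquad (\M_u X)(f,d) = X(fu,d).
\]
\end{definition}

Thus $E_i x$ is the presheaf represented by $(\id_i,x)$, and $E_i$ sends weak
equivalences to local equivalences.
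The formulas show that $\M$ is a strict functor on $I$ and that $E$ is strictly
natural: $\M_u E_i = E_{i'} \C_u$.

For $f \colon i \to j$, let $\iota_f \colon \C_j \to S_i$ be the homotopical
functor $d \mapsto (f,d)$.
Every object of $S_i$ lies in the image of one of these, and
\[
  \iota_f^* E_i x = \yo(fx), \qquad \iota_f^* \M_u = \iota_{fu}^* .
\]

\begin{lemma}\label{fiberwise}
The functors $\iota_f^* \colon \Psh(S_i) \to \Psh(\C_j)$ commute with
$\lambda$.
A map is a local equivalence if and only if its image under every $\iota_f^*$
is one.
\end{lemma}

\begin{proof}
The functor $\iota_f^*$ preserves colimits, and naturally in $d_0$ we have
\[
  \iota_f^*\, \yo(f_0,d_0) = \coprod_{g \,:\, g f_0 = f} \yo(g d_0).
\]
So it sends $\yo(\id,w)$ to a coproduct of local equivalences $\yo(gw)$.
By (P1), it preserves local equivalences.
It also preserves local objects, and therefore commutes with $\lambda$.
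The second claim follows because the $\iota_f^*$ jointly reflect equivalences.
\end{proof}

\begin{lemma}\label{transition}
The functor $\M_u$ preserves limits, monomorphisms, local equivalences, fibrant
objects and fibrations between fibrant objects.
\end{lemma}

\begin{proof}
As a restriction along a homotopical functor, $\M_u$ preserves limits,
monomorphisms and local objects.
It preserves local equivalences by Lemma~\ref{fiberwise}.
Its left adjoint sends $Y$ to the presheaf
\[
  (k,d) \longmapsto \coprod_{f \,:\, fu = k} Y(f,d),
\]
on which $(g,\alpha)$ acts by mapping the summand $f$ to the summand $gf$.
This left adjoint preserves monomorphisms and objectwise weak equivalences.
Hence $\M_u$ preserves injective fibrations, and (P3) gives the remaining
claims.
\end{proof}

\begin{proposition}\label{embedding}
The functor $e_i \colon L\C_i \to \Psh(S_i)$ induced by $\lambda E_i$ is left
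exact and fully faithful.
\end{proposition}

\begin{proof}
By Lemma~\ref{fiberwise} and (P2), we have
$\iota_f^* \lambda E_i \simeq \lambda \yo\, \C_f \simeq h \gamma\, \C_f$, so
\[
  \iota_f^*\, e_i \simeq h \circ L\C_f .
\]
The right side is left exact for every $f$.
Limits of presheaves are objectwise, so $e_i$ is left exact.

Put $\iota = \iota_{\id_i}$.
Since $\iota^* e_i \simeq h$ is fully faithful, it suffices to show that
$\iota^*$ is fully faithful on the image of $e_i$.
For $x \in \C_i$ and a local presheaf $Y$ on $S_i$, consider the square
\[
\begin{tikzcd}
  \Map(\lambda E_i x, Y) \ar[r] \ar[d] &
  \Map(\iota^* \lambda E_i x, \iota^* Y) \ar[d] \\
  \Map(E_i x, Y) \ar[r] & \Map(\yo x, \iota^* Y).
\end{tikzcd}
\]
The vertical maps are equivalences, as they are restrictions along local
equivalences with local target.
The Yoneda lemma identifies the bottom map with the identity of $Y(\id_i,x)$.
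So the top map is an equivalence.
\end{proof}

\section{Approximating relative categories by tribes}
\label{span}

In each $\M_i$, choose a terminal object, pullbacks, pushouts, and a functorial
factorization into an acyclic cofibration followed by a fibration.
Let $\eta \colon X \to \Phi X$ be the resulting fibrant replacement.
These choices need not be compatible with the functors $\M_u$.

Let $(\N_i \subseteq \M_i)_{i \in I}$ be the smallest family of full
subcategories that contains all the $E_i x$ and is closed under the chosen
operations and the functors $\M_u$.
It is reached in countably many steps, each of which adds a small set of
objects.
So every $\N_i$ is small.

\begin{definition}
Let $\R_i$ be the full subcategory of $\N_i$ on the fibrant presheaves $X$ that
admit a local equivalence $E_i x \to X$ for some $x \in \C_i$.
Its fibrations are those of $\M_i$.
\end{definition}

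\begin{proposition}\label{R}
The category $\R_i$ is a tribe.
Its anodyne morphisms are the acyclic cofibrations and its homotopy
equivalences are the local equivalences.
The functors $\M_u$ restrict to a diagram $\R \colon I \to \Trb$, and each
$\Phi E_i \colon \C_i \to \R_i$ is a DK-equivalence.
\end{proposition}

\begin{proof}
Let $\E \subseteq \Psh(S_i)$ be the essential image of $e_i$.
It is closed under finite limits by Proposition~\ref{embedding}.
Since $E_i x$ is cofibrant, a fibrant object of $\N_i$ lies in $\R_i$ exactly
when it lies in $\E$.
A pullback of fibrant objects along a fibration is an objectwise homotopy
pullback, hence a pullback in $\Psh(S_i)$.
So $\R_i$ contains $1$ and is closed under these pullbacks.
It is also closed under the chosen factorization.
An acyclic cofibration in $\R_i$ is a monomorphism that is invertible in
$\Psh(S_i)$, and both properties survive pullback along a fibration.
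By Lemma~\ref{recognition}, $\R_i$ is a tribe with the stated anodyne
morphisms.
By Lemma~\ref{transition}, the $\M_u$ restrict to homomorphisms.

The objects of $\R_i$ are cofibrant and fibrant in $\M_i$, and its path objects
are path objects in $\M_i$.
Hence its homotopy equivalences are the local equivalences, and
$L\R_i \to \E$ is fully faithful on homotopy categories.
The composite
\[
  L\C_i \xrightarrow{\ L(\Phi E_i)\ } L\R_i \longrightarrow \E
\]
is the equivalence $e_i$, so the second functor is also essentially surjective.
It is left exact by Theorem~\ref{cisinski}(1), and thus an equivalence by
Theorem~\ref{cisinski}(2).
Therefore $L(\Phi E_i)$ is an equivalence.
\end{proof}

The functors $\Phi E_i$ need not be natural in $i$, and need not preserve
fibrations or pullbacks.
We repair these defects by allowing all fibrant replacements at once.

\begin{definition}
An object of $\G_i$ is a triple $(x,X,a)$, where $x \in \C_i$, $X \in \R_i$ and
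$a \colon E_i x \to X$ is a local equivalence.
A morphism $(x,X,a) \to (y,Y,b)$ is a pair $(s,\sigma)$ of morphisms
$s \colon x \to y$ and $\sigma \colon X \to Y$ for which the square
\begin{equation}\label{square}
\begin{tikzcd}
  E_i x \ar[r,"a"] \ar[d,"E_i s"'] & X \ar[d,"\sigma"] \\
  E_i y \ar[r,"b"'] & Y
\end{tikzcd}
\end{equation}
commutes.
It is a weak equivalence if $s$ is one, and then $\sigma$ is a local
equivalence.
Let $\G'_i \subseteq \G_i$ be the full subcategory of triples in which $a$ is a
monomorphism.
\end{definition}

By Lemma~\ref{transition}, the formula $\G_u(x,X,a) = (ux, \M_u X, \M_u a)$
makes $\G$ and $\G'$ into diagrams of small relative categories over $I$.
The projections form strictly natural spans
\[
  \C \longleftarrow \G \longrightarrow \R,
  \qquad\qquad
  \C \longleftarrow \G' \longrightarrow \R .
\]
When $i$ is fixed, we write $E$ for $E_i$.

\begin{proposition}\label{G-equivalence}
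All four projections are objectwise DK-equivalences.
\end{proposition}

\begin{proof}
The homotopical functor $Jx = (x, \Phi Ex, \eta)$ is a section of
$\G_i \to \C_i$.
The natural weak equivalences
\[
  (x,X,a) \xrightarrow{\ (\id,\eta)\ } (x,\Phi X,\eta a)
  \xleftarrow{\ (\id,\Phi a)\ } Jx
\]
show that it is a homotopy inverse.
The composite of $J$ with $\G_i \to \R_i$ is $\Phi E$, so this projection is a
DK-equivalence by Proposition~\ref{R}.
Since $\eta$ is a monomorphism, the same proof applies to $\G'_i$.
\end{proof}

If $\C_i$ carries the structure of a fibration category, with its given weak
equivalences, we call $(s,\sigma)$ a \emph{fibration} when both $s$ and
$\sigma$ are fibrations.

\begin{proposition}\label{G-fibcat}
\leavevmode
\begin{enumerate}
\item If $\C_i$ is a fibration category, then so is $\G_i$, and its two
projections are exact.
If $\C_u$ is an exact functor of fibration categories, then so is $\G_u$.
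\item If the whole diagram $\C$ lies in $\FibCat$, then
$\C \leftarrow \G' \to \R$ is a span of diagrams in $\FibCat$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The functor $\lambda E \simeq e_i \gamma$ preserves the terminal object and
pullbacks along fibrations, by Theorem~\ref{cisinski}(1) and
Proposition~\ref{embedding}.
So for any cospan $(x,X,a) \to (y,Y,b) \leftarrow (z,Z,c)$ in which one leg is
a fibration, the canonical maps
\begin{equation}\label{limits}
  E1 \to 1, \qquad E(x \times_y z) \to X \times_Y Z
\end{equation}
are local equivalences.
They define objects of $\G_i$, which have the universal properties of the
terminal object and the pullback.
These limits are thus componentwise.
This gives (C1), (C2), (F1), (F2) and the claims about exactness.

For (F3), take $(s,\sigma) \colon (x,X,a) \to (y,Y,b)$.
Factoring $(\id,s) \colon x \to x \times y$ gives $s = tk$, where $t$ is a
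fibration and $k \colon x \to x'$ is a weak equivalence with a retraction.
Then $Ek$ is an acyclic cofibration.
Form the pushout $Q$ below, and factor the map $Q \to Y$ induced by $\sigma$
and $b \circ Et$ into an acyclic cofibration and a fibration:
\begin{equation}\label{factorization}
\begin{tikzcd}
  Ex \ar[r,"a"] \ar[d,tail,"Ek"',"\sim"] & X \ar[d,tail,"\sim"] \\
  Ex' \ar[r] & Q \ar[r,tail,"\sim"] & X' \ar[r,two heads] & Y .
\end{tikzcd}
\end{equation}
The composite $a' \colon Ex' \to X'$ is a local equivalence by 2-out-of-3, and
$X'$ is a fibrant object of $\N_i$.
So $(x,X,a) \to (x',X',a') \to (y,Y,b)$ is the required factorization.

(2) Every $\C_f$ is now exact.
The formula $(Ex)(f,d) = \C_j(d,fx)$ therefore shows that $E$ itself preserves
the terminal object and pullbacks along fibrations.
If $a$, $b$ and $c$ are monomorphisms, then so are the maps \eqref{limits},
being limits of monomorphisms.
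In \eqref{factorization}, if $a$ is a monomorphism, then so is its pushout, and
hence so is $a'$.
Thus all the constructions in (1) stay within $\G'_i$.
\end{proof}

\begin{proposition}\label{G-tribe}
Suppose that $\C$ lies in $\FibCat$.
If $\C_i$ is the underlying fibration category of a tribe, then so is $\G'_i$,
and its two projections are homomorphisms.
If $\C_u$ is a homomorphism of tribes, then so is $\G'_u$.
\end{proposition}

\begin{proof}
Call a morphism $(s,\sigma)$ of $\G'_i$ \emph{special} if $s$ is anodyne,
$\sigma$ is a monomorphism, and the square \eqref{square} is a pullback.
Special morphisms are closed under retracts.
We check the other hypotheses of Lemma~\ref{recognition}.

\emph{Lifting.}
Let $(s,\sigma)$ be special.
Then $Ex$ is the intersection of the subobjects $X$ and $Ey$ of $Y$, so
$X \sqcup_{Ex} Ey \to Y$ is the inclusion of their union.
This inclusion is a local equivalence, because $\sigma$ is one and $Es$ is an
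acyclic cofibration.
Given a lifting problem against a fibration $(z,Z,c) \to (z',Z',c')$, first
choose a solution $\ell \colon y \to z$ in $\C_i$.
The given map $X \to Z$ and $c \circ E\ell$ define a map
$X \sqcup_{Ex} Ey \to Z$ over $Z'$.
It extends to a map $Y \to Z$ over $Z'$, which together with $\ell$ solves the
problem.

\emph{Factorization.}
Carry out \eqref{factorization} with $k$ anodyne.
A pushout square of monomorphisms of presheaves is a pullback, and it remains
one after composing with the monomorphism $Q \to X'$.
So the first factor is special.

\emph{Pullback.}
Pull back a special morphism $(s,\sigma)$ along a fibration
$(z,Z,c) \to (y,Y,b)$.
Then $x \times_y z \to z$ is anodyne, $X \times_Y Z \to Z$ is a monomorphism,
and
\[
  (X \times_Y Z) \times_Z Ez \;\cong\; (X \times_Y Ey) \times_{Ey} Ez
  \;\cong\; Ex \times_{Ey} Ez \;\cong\; E(x \times_y z).
\]
So the pullback is special.

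Hence $\G'_i$ is a tribe whose anodyne morphisms are the special ones.
The projections send these to anodyne morphisms.
If $\C_u$ is a homomorphism, then $\G'_u$ preserves them by
Lemma~\ref{transition}.

It remains to identify the homotopy equivalences of $\G'_i$ with its weak
equivalences.
The homomorphism $\pi \colon \G'_i \to \C_i$ preserves homotopy equivalences,
and we must show that it reflects them.
Let $A = (x,X,a)$ be an object and $B \to B'$ a fibration in $\G'_i$.
Given $A \to B'$, any lift $x \to \pi B$ of its first component extends to a
lift $A \to B$, because $a$ is an acyclic cofibration.
Applied to $B \to 1$, this shows that $\pi$ is full.
Applied to $PB \to B \times B$, it shows that $\pi$ reflects the homotopy
relation.
A full functor that reflects homotopy reflects homotopy equivalences.
\end{proof}

\section{Equivalence of the homotopy theories}
\label{equivalence}

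The construction of $\R$ depends on a small diagram, so it provides an inverse
only on small subcategories.
The next lemma shows that this is enough.

\begin{lemma}\label{criterion}
Let $U \colon \mathsf{A} \to \mathsf{B}$ be a homotopical functor of locally
small relative categories.
For a small full subcategory $I \subseteq \mathsf{B}$, let
$U_I \colon U^{-1} I \to I$ be the restriction of $U$.
Suppose that for every such $I$ there are a homotopical functor
$R \colon I \to \mathsf{A}$ and spans of natural weak equivalences between
homotopical functors
\[
  \mathrm{incl} \leftarrow G \to UR \quad (I \to \mathsf{B}),
  \qquad\qquad
  \mathrm{incl} \leftarrow \widetilde{G} \to R U_I
  \quad (U^{-1} I \to \mathsf{A}),
\]
such that applying $U$ to the second span gives the restriction of the first
along $U_I$.
Then $U$ is a DK-equivalence.
\end{lemma}

\begin{proof}
For $n \in \{0,1\}$, let $\Theta(\D) = \Map(\Delta^n, L\D)$ be the space of
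objects or of morphisms of $L\D$.
It suffices to show that $\Theta U$ is an equivalence in both cases.
Let $[1]^\sharp$ be the category $[1]$ with all morphisms weak equivalences.
The functor $\Theta$ preserves directed unions and inverts the projections
$\D \times [1]^\sharp \to \D$.

In the arrow category of relative categories there are three morphisms
$U_I \to U$: the inclusion, $(\widetilde{G}, G)$ and $(R U_I, UR)$.
By hypothesis, the second is joined to each of the others by a morphism
$U_I \times [1]^\sharp \to U$.
So $\Theta$ sends all three to homotopic morphisms in the $\infty$-category of
arrows of spaces.
The third factors through the arrow $\id_I$.
Hence the inclusion $\Theta U_I \to \Theta U$ factors, up to homotopy, through
an identity arrow.

Now $\Theta U$ is the filtered colimit of the arrows $\Theta U_I$.
By compactness, any square from $S^{k-1} \to D^k$ to $\Theta U$, for $k \ge 0$,
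factors through some $\Theta U_I$.
It therefore factors through an identity arrow, and so has a diagonal filler in
the $\infty$-category of spaces.
Thus $\Theta U$ is an equivalence.
\end{proof}

\begin{theorem}\label{key}
The forgetful functors $\Trb \to \FibCat$ and $\FibCat \to \RelLex$ are
DK-equivalences.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{criterion} twice.

Let $I \subseteq \RelLex$ be a small full subcategory, and take $\C$ to be its
inclusion.
By Proposition~\ref{R}, $\R$ is a diagram of fibration categories.
By Proposition~\ref{G-equivalence}, $\C \leftarrow \G \to \R$ is a span of
natural DK-equivalences.
In particular $\G$ takes values in $\RelLex$, and $\G$ and $\R$ are homotopical
by 2-out-of-3.
Over the preimage of $I$ in $\FibCat$, Proposition~\ref{G-fibcat}(1) lifts this
same span to $\FibCat$.
Hence $\FibCat \to \RelLex$ is a DK-equivalence.

Next let $I \subseteq \FibCat$ be a small full subcategory, and take $\C$ to be
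the composite $I \to \FibCat \to \RelLex$.
Then $\R$ is a diagram of tribes.
By Propositions~\ref{G-equivalence} and~\ref{G-fibcat}(2),
$\C \leftarrow \G' \to \R$ is a span of natural weak equivalences in $\FibCat$,
and again $\G'$ and $\R$ are homotopical.
Over the preimage of $I$ in $\Trb$, Proposition~\ref{G-tribe} lifts this same
span to $\Trb$.
Hence $\Trb \to \FibCat$ is a DK-equivalence.
\end{proof}

\section{Application to type theory}
\label{language}

It remains to translate between tribes and categorical models.
We follow the plan of \cite[\S9]{KS} and include the proofs, which adapt
arguments of Gambino and Garner \cite{GG} and Joyal \cite{Jo}.

A (full) \emph{comprehension category} \cite{Ja} consists of a category
$\mathsf{C}$ with a terminal object, a Grothendieck fibration
$p \colon \mathsf{T} \to \mathsf{C}$, and a fully faithful functor
$\chi \colon \mathsf{T} \to \mathsf{C}^{[1]}$ over $\mathsf{C}$ that sends
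cartesian morphisms to pullback squares.
A \emph{display map} is a morphism isomorphic to some $\chi(A)$.
A \emph{fibration} is a composite of display maps and isomorphisms.
Fibrations satisfy (C2), and anodyne morphisms are defined as before.

\begin{definition}
A comprehension category is a \emph{categorical model} if every
$\Gamma \to 1$ is a fibration and it has the following type constructors
(cf.\ \cite{LW}).
\begin{enumerate}
\item \emph{$\Sigma$-types with the strong $\eta$-rule.}
This means that a composite of two display maps is a display map.
\item \emph{Weakly stable identity types.}
For each display map $X \to \Gamma$, the diagonal factors as
\[
  X \xrightarrow{\ r\ } P_\Gamma X
  \xrightarrow{\ (\partial_0,\partial_1)\ } X \times_\Gamma X,
\]
where the second morphism is a display map and every pullback of $r$ along a
fibration is anodyne.
Moreover, this remains true after base change along any $\Gamma' \to \Gamma$.
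\end{enumerate}
A \emph{morphism} of models is a pair of functors, on $\mathsf{C}$ and on
$\mathsf{T}$, that commutes strictly with $p$ and $\chi$, preserves terminal
objects and cartesian morphisms, and carries $\Sigma$-types and identity types
to such.
\end{definition}

The condition on $r$ expresses the elimination and computation rules with a
contextual parameter.
This is the usual form of the rules in the absence of $\Pi$-types, and the form
used in \cite{GG} and hence in \cite{KS}.
By (1), every fibration is a display map or an isomorphism.
For an isomorphism $X \to \Gamma$ we put $P_\Gamma X = X$, so that every
fibration has an identity type.

Homotopies between morphisms into $Y$ are defined using $P_1 Y$.
A morphism of models is a \emph{weak equivalence} if it induces an equivalence
between the localizations, as ordinary categories, at the homotopy
equivalences.
This defines the relative category $\Comp$ of small models.
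Any other path object, such as an identity context, gives the same notions, by
Proposition~\ref{model-tribe} and Theorem~\ref{joyal}.

\begin{lemma}\label{deformation}
In a categorical model, let $j \colon X \to Z$ be a morphism between fibrations
over $\Gamma$, and let $P_\Gamma Z$ be an identity type.
Then $j$ is anodyne if and only if there are $\rho \colon Z \to X$ and
$H \colon Z \to P_\Gamma Z$ over $\Gamma$ with
\[
  \rho j = \id, \qquad (\partial_0,\partial_1) H = (j\rho, \id),
  \qquad Hj = rj .
\]
Consequently, if $j$ is anodyne, then so is its base change along any
$\Gamma' \to \Gamma$.
\end{lemma}

\begin{proof}
If $j$ is anodyne, we obtain $\rho$ by lifting against $X \to \Gamma$, and then
$H$ by lifting against $(\partial_0,\partial_1)$.

For the converse, by (C2) it suffices to take a fibration $q \colon Y \to Z$
and a morphism $d \colon X \to Y$ over $Z$, and to extend $d$ to a section of
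$q$.
Form $Y \times_Z P_\Gamma Z$ using $\partial_0$.
The morphism $(\id, rq) \colon Y \to Y \times_Z P_\Gamma Z$ is a pullback of
$r$ along a fibration, so it is anodyne.
Lifting against $q$ gives $t \colon Y \times_Z P_\Gamma Z \to Y$ with
$t(\id, rq) = \id$ and $qt = \partial_1 \mathrm{pr}_2$.
Then $t(d\rho, H)$ is a section of $q$ extending $d$.

The last claim holds because, by weak stability, the data $(\rho,H)$ can be
pulled back to $\Gamma'$.
\end{proof}

\begin{proposition}\label{model-tribe}
Passing from a model to its category $\mathsf{C}$, with its fibrations, defines
a homotopical functor $T \colon \Comp \to \Trb$.
\end{proposition}

\begin{proof}
We verify (T1) and (T2) together.
Let $f \colon X \to Y$ be a morphism and $q \colon B \to Y$ a fibration, and put
$PY = P_1 Y$.
Form $PY \times_Y B$ using $\partial_1$.
The morphism $(rq,\id) \colon B \to PY \times_Y B$ is a pullback of $r$ along a
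fibration, so it is anodyne.
It is a morphism between fibrations over $Y$, the target being regarded as such
through $\partial_0$.
By Lemma~\ref{deformation}, its base change along $f$,
\[
  k_B \colon X \times_Y B \longrightarrow X \times_Y PY \times_Y B,
\]
is anodyne.

For $B = Y$, we see that $f$ is the anodyne morphism $k_Y$ followed by the
fibration $X \times_Y PY \to X \times Y \to Y$.
This proves (T1).
If $f$ is anodyne, lifting against that fibration exhibits $f$ as a retract of
$k_Y$ over $Y$.
Then $q^* f$ is a retract of $q^* k_Y = k_B$, which proves (T2).

A morphism of models preserves terminal objects, fibrations and pullbacks along
them.
It preserves anodyne morphisms by Lemma~\ref{deformation} with $\Gamma = 1$.
Since $P_1 Y$ is a path object, the two notions of homotopy agree, so $T$
preserves and reflects weak equivalences.
\end{proof}

\begin{proposition}\label{comp-trb}
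The functor $T \colon \Comp \to \Trb$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Given a tribe $\T$, let $K\T$ be the comprehension category in which $\chi$ is
the inclusion of the full subcategory of $\T^{[1]}$ spanned by the fibrations.
Its $\Sigma$-types are given by composition.
We claim that any factorization of a diagonal $X \to X \times_\Gamma X$ as in
(T1) is a weakly stable identity type.

By (T2), it suffices to show that if $j \colon X \to Z$ is an anodyne morphism
between fibrations over $\Gamma$, then $f^* j$ is anodyne for every
$f \colon \Gamma' \to \Gamma$.
By (T1), we may assume that $f$ is either a fibration or anodyne.
The first case follows from (T2).
In the second, $g \colon f^* Z \to Z$ and $g' \colon f^* X \to X$ are anodyne by
(T2), so $g \circ f^* j = j g'$ is anodyne.
Since $g$ has a retraction, $f^* j$ is a retract of this composite, which
proves the claim.

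Homomorphisms preserve all this structure, so $K$ is a functor
$\Trb \to \Comp$.
We have $TK = \id$, and in particular $K$ is homotopical.
For a model $\mathsf{C}$, the pair $(\id,\chi)$ is a natural morphism
$\mathsf{C} \to KT\mathsf{C}$.
It is a weak equivalence because $T$ sends it to the identity.
\end{proof}

\begin{theorem}\label{main}
Localization at the homotopy equivalences is a DK-equivalence
$\Comp \to \Lex$.
Hence the $\infty$-category of categorical models of Martin-L\"of Type Theory
with dependent sums and intensional identity types is equivalent to the
$\infty$-category of finitely complete $\infty$-categories.
\end{theorem}

\begin{proof}
This functor is the composite
$\Comp \to \Trb \to \FibCat \to \RelLex \to \Lex$.
The first factor is a DK-equivalence by Proposition~\ref{comp-trb}, the next
two by Theorem~\ref{key}, and the last by Corollary~\ref{rellex}.
\end{proof}

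\end{document}
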